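# Long-Horizon Analysis of Approximate Message Passing Without a Stability Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** State evolution describes approximate message passing (AMP) for any fixed number of iterations. For general denoisers, finite-sample guarantees stop at about $\log n$ iterations, and longer guarantees rely on the iteration contracting small perturbations. We show, for high-dimensional regression, that contraction is not needed. With a Gaussian matrix, in the regime where AMP expands perturbations, state evolution holds for a number of iterations linear in $n$. If an arbitrarily small fixed amount of fresh Gaussian noise is added to each residual, then each of exponentially many iterations obeys state evolution, as long as the residual stays bounded. This second result holds for every i.i.d. sub-Gaussian matrix and for adaptively chosen denoisers. It has no stability hypothesis, and its exponential horizon is best possible. The proof shows that the conditional mean of the iterates follows a smoothed AMP recursion, which is stable even when AMP is not.

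**Index Terms:** Approximate message passing, state evolution, non-asymptotic analysis, de Almeida–Thouless condition, universality.

## I. Introduction

In high-dimensional linear regression one observes
$$y=A\beta_0+w,\tag{1.1}$$
where $A\in\mathbb R^{n\times N}$ is known, $w$ is noise, and $\beta_0$ is to be estimated. The ratio $\delta=n/N$ is fixed. Approximate message passing (AMP) [2], [3] starts from $\beta^0=0$, $z^{-1}=0$ and computes
$$z^t=y+\varsigma\xi^t-A\beta^t+\frac{z^{t-1}}n\sum_{i=1}^N\eta_{t-1}'(s^{t-1}_i),\qquad s^t=A^*z^t+\beta^t,\qquad\beta^{t+1}=\eta_t(s^t).\tag{1.2}$$
The denoisers $\eta_t$ act entrywise, and the $\xi^t$ are independent standard Gaussian vectors. The usual algorithm has $\varsigma=0$, and we call it *plain AMP*. For $\varsigma>0$ we speak of *dithered AMP*.

For fixed $t$ and large $n$, the vector $s^t$ behaves like $\beta_0$ plus Gaussian noise. The noise variance is given by a scalar recursion, state evolution [3]–[5]. Rush and Venkataramanan [1] proved a concentration inequality for Gaussian $A$ that is informative for $t=o(\log n/\log\log n)$. They asked whether this restriction is fundamental, and they proposed the extension to sub-Gaussian matrices.

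Later work is of two kinds. For general nonlinearities, Reeves [6] reached $t=o(\log n)$, a barrier that cannot be passed for general first-order methods [6], [7]. For particular problems with Gaussian matrices, Li and Wei [8], [9] reached $n/\mathrm{polylog}(n)$ iterations, Chen, Shen and Xu [10] reached $n^{1/3}/\mathrm{polylog}(n)$, and Celentano, Fan and Mei [11] proved convergence to a fixed point. These longer guarantees use a contraction property of de Almeida–Thouless (AT) type. For non-Gaussian matrices, the finite-sample results of [12], [13] cover at most polylogarithmically many iterations, while [14] reaches a polynomial number for a linear iteration.

The AT condition can fail, for example for steep or mismatched denoisers. AMP then does not converge [4], [15], and bounds obtained by propagating errors along its trajectory grow exponentially in $t$. To our knowledge, no guarantee beyond logarithmically many iterations was available in this regime.

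*Main Contributions:* We remove the contraction hypothesis.

- Theorem 1 shows that dithered AMP, with any $\varsigma>0$, obeys state evolution at each of $e^{\kappa n}$ iterations. The matrix may be any i.i.d. sub-Gaussian matrix, and the denoisers may be tuned from the data.
- Theorem 2 shows that plain AMP with a Gaussian matrix obeys state evolution for $\kappa n$ iterations where the AT condition fails.
- Corollary 1 deduces concentration around the deterministic state evolution sequence over these horizons, provided the scalar recursion is itself stable. Some such proviso is necessary.

### A. Assumptions

**Measurement Matrix:** The entries of $\sqrt nA$ are i.i.d. from a fixed sub-Gaussian law with mean $0$ and variance $1$.

**Signal and Noise:** The entries of $\beta_0$ and $w$ are i.i.d. copies of sub-Gaussian variables $\beta$ and $W$, with $\mathbb E\beta^2>0$, $\mathbb EW=0$ and $\mathbb EW^2=\sigma^2$. We assume $\sigma^2+\varsigma^2>0$. The objects $A,\beta_0,w,\xi^0,\xi^1,\dots$ are independent.

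**The Denoisers:** Fix $L\ge1$. Let $\mathcal D$ be the class of $L$-Lipschitz functions $\eta$ with $|\eta(0)|\le L$ for which $\mathbb R$ splits into at most $L$ intervals, inside each of which $\eta'$ is $L$-Lipschitz. At the endpoints, $\eta'$ takes any value in $[-L,L]$. Soft thresholding is included. Each $\eta_t\in\mathcal D$ may be any measurable function of $z^0,s^0,\dots,z^t,s^t$. We set $\eta_{-1}=0$.

Positive constants $C,K,\kappa$ may change from line to line. They never depend on $n$ or on the number of iterations.

Section II reviews state evolution and Section III states the results. Section IV derives them from two lemmas, proved in Sections V and VI. The appendices contain a trace estimate and the extension to non-Gaussian matrices.

## II. State Evolution and Two Notions of Stability

Let $Z\sim\mathcal N(0,1)$ be independent of everything else, and define
$$\mathsf F(\tau^2;\eta)=\sigma^2+\varsigma^2+\frac1\delta\mathbb E\big(\eta(\beta+\tau Z)-\beta\big)^2,\qquad\Lambda(\tau^2;\eta)=\frac1\delta\mathbb E\,\eta'(\beta+\tau Z)^2.$$
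State evolution is the recursion $\tau_{t+1}^2=\mathsf F(\tau_t^2;\eta_t)$, started at $\tau_0^2=\sigma^2+\varsigma^2+\mathbb E\beta^2/\delta$. The dither only adds $\varsigma^2$ to the noise variance.

The slope $\mathsf F'=\partial\mathsf F/\partial\tau^2$ governs perturbations of the number $\tau_t^2$. The quantity $\Lambda$ governs perturbations of the vector $s^t$: one iteration multiplies the squared norm of a small generic perturbation by $\Lambda$. The AT condition is $\Lambda<1$.

To keep these two effects apart, we compare each iteration with the prediction made from the observed variance $\hat\tau_t^2=\frac1n\sum_i(z_i^t)^2$. Write $\mathrm{emp}$ for the joint empirical distribution of entries and $W_2$ for the quadratic Wasserstein distance, and put
$$\mathrm{Dev}_t=W_2\big(\mathrm{emp}(s^t,\beta_0),\ \mathrm{Law}(\beta+\hat\tau_tZ,\beta)\big)+\big|\hat\tau_t^2-\mathsf F(\hat\tau_{t-1}^2;\eta_{t-1})\big|.$$
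For $t=0$ the second term is $|\hat\tau_0^2-\tau_0^2|$.

### A. Stopping Times

Fix $R>1$ and an integer $d\ge1$, and write $\Lambda_t=\Lambda(\hat\tau_t^2;\eta_t)$. Let $T_R$ be the first $t$ with $\hat\tau_t^2>R$. Let $T_{R,d}$ be the first $t$ at which
$$\hat\tau_t^2>R,\quad\text{or}\quad\Lambda_t<1/R,\quad\text{or}\quad t\ge d-1\text{ and }\Lambda_{t-d+1}\cdots\Lambda_t<2.$$
Before $T_{R,d}$, the algorithm is bounded and expands over every $d$ consecutive iterations.

## III. Main Results

**Theorem 1.** *Let $\varsigma>0$. For every $\epsilon>0$ and $R>1$ there are $K,\kappa>0$ such that, for all $n$ and all $T\ge1$,*
$$P\Big(\max_{0\le t\le\min(T,T_R)}\mathrm{Dev}_t\ge\epsilon\Big)\le KTe^{-\kappa n}.$$

**Theorem 2.** *Let $\varsigma=0$ and let $A$ be Gaussian. For every $\epsilon>0$, $R>1$ and $d\ge1$ there are $K,\kappa>0$ such that the following holds with probability at least $1-Ke^{-\kappa n}$. For all $t\le\min(\kappa n,T_{R,d})$ we have $\mathrm{Dev}_t<\epsilon$, and the squared Euclidean distance from $z^t$ to the span of $z^0,\dots,z^{t-1}$ is at least $\kappa n$.*

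A function $\phi$ is pseudo-Lipschitz if $|\phi(x)-\phi(x')|\le C(1+|x|+|x'|)|x-x'|$.

**Corollary 1.** *Let the denoisers be deterministic and $\sup_t\tau_t<\infty$. Suppose that for some $C$ and $\rho<1$,*
$$\prod_{u=s}^{t-1}|\mathsf F'(\tau_u^2;\eta_u)|\le C\rho^{t-s}\qquad(0\le s<t).\tag{3.1}$$
*For every pseudo-Lipschitz $\phi$ and $\epsilon>0$, there are $K,\kappa>0$ such that*
$$P\Big(\max_{t\le T}\Big|\frac1N\sum_{i=1}^N\phi(\beta_i^{t+1},\beta_{0,i})-\mathbb E\phi\big(\eta_t(\beta+\tau_tZ),\beta\big)\Big|\ge\epsilon\Big)\le Ke^{-\kappa n}$$
*in each of the following cases:*

*(i) $\varsigma>0$ and $T=e^{\kappa n}$;*

*(ii) $\varsigma=0$, $A$ is Gaussian, no $\eta_t$ with $t\ge0$ is constant, $\liminf_t\Lambda(\tau_t^2;\eta_t)>1$, and $T=\kappa n$.*

*Remarks:*

1. Condition (3.1) holds whenever $(\tau_t,\eta_t)$ converges to a limit at which $|\mathsf F'|<1$. It is compatible with arbitrarily large $\Lambda$. Take $\beta=\pm1$, $\eta(s)=\max(-1,\min(1,Ls))$ and $\delta\sigma^2>1$. The squared error lies in $[0,4]$, so differentiating the Gaussian density gives $|\mathsf F'|\le\mathbb E|Z^2-1|/(\delta\sigma^2)<1$. On the other hand, $\Lambda$ grows linearly in $L$.

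2. The horizon in Theorem 1 is optimal up to the constant in the exponent. Whatever the past, the next dither makes $\hat\tau_t^2$ exceed any given level with probability at least $e^{-Cn}$.

3. Condition (3.1) cannot simply be dropped. Suppose $w$ is Gaussian and $\tau_0^2$ is a fixed point of $\mathsf F(\cdot\,;\eta)$ with slope greater than one. Raising $\sigma^2$ by $1/n$ changes the law of the data by $O(n^{-1/2})$ in total variation, but it changes $\tau_t^2$ by a constant within $O(\log n)$ steps. The two predictions cannot both be accurate. Thus, in the settings of the two theorems, a logarithmic barrier can come only from the scalar recursion.

4. Unlike [1], we do not track the dependence of $\kappa$ on $\epsilon$. Theorem 2 concerns only the expanding regime. We do not know whether it extends beyond linear time or to non-Gaussian matrices.

## IV. Proof of Theorems 1 and 2

### A. Notation and Definitions

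We split each iteration into two half-steps, indexed by $k$.

- For even $k$, put $H_k=\mathbb R^N$, $\zeta^k=\beta_0$, $\zeta_k=\beta$ and $\varsigma_k=0$.
- For odd $k$, put $H_k=\mathbb R^n$, $\zeta^k=w$, $\zeta_k=W$ and $\varsigma_k=\varsigma$.

These spaces are the two *sides* of $H=\mathbb R^N\oplus\mathbb R^n$. The symmetric operator $\mathbf A$ acts as $A$ on the first side and as $A^*$ on the second. Let $\omega_k=\dim H_k/n$ and $\mathcal G_k(q)=\mathcal N(0,q)\otimes\mathrm{Law}(\zeta_k)$.

From now on norms are normalized: $\langle u,u'\rangle=u^*u'/n$, $\|u\|^2=\langle u,u\rangle$, $\langle u\rangle=\frac1n\sum_lu_l$ and $\|u\|_1=\langle|u|\rangle$. Vectors multiply entrywise and are identified with diagonal matrices. The operator $p\otimes p$ maps $u$ to $\langle p,u\rangle p$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $Ke^{-\kappa n}$. The event $\mathcal E_0=\{\|A\|,\|\beta_0\|,\|w\|\le C\}$ holds w.o.p., and deterministic estimates are made on it. Standard concentration and covering bounds can be found in [20]. The symbol $\approx$ denotes an error that can be made as small as desired, for large $n$, by tightening accuracy parameters after the other parameters are fixed.

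Set $x^0=0$, $\xi_{2t+1}=-\xi^t$, and
$$x^{2t+1}=w-z^t,\quad m^{2t+1}=-z^t,\quad x^{2t+2}=\beta_0-s^t,\quad m^{2t}=\beta^t-\beta_0,$$
$$f_{2t+1}(x,\zeta)=x-\zeta,\qquad f_{2t}(x,\zeta)=\eta_{t-1}(\zeta-x)-\zeta.$$
We usually omit the argument $\zeta$, and primes on functions denote $x$-derivatives. Then (1.2) reads
$$m^k=f_k(x^k),\qquad x^{k+1}=\mathbf Am^k-\langle f_k'(x^k)\rangle m^{k-1}+\varsigma_{k+1}\xi_{k+1}.\tag{4.1}$$

### B. The Smoothed Recursion

Define
$$F_k(x,v)=\mathbb E_Zf_k(x+\sqrt vZ),\qquad V_k(x,v)=\mathrm{Var}_Z\,f_k(x+\sqrt vZ),\qquad Q_k=F_k^2+V_k.$$
Then $|F_k'|\le L$, $V_k\le L^2v$, $\partial_vF_k=\frac12F_k''$ and $\partial_vQ_k=\frac12Q_k''$. For $v$ in a compact subset of $(0,\infty)$, each derivative of $F_k'$ and of $V_k$ is bounded uniformly over $\mathcal D$.

A *state* at time $k$ is a triple $X=(\mu,p,v)\in H_k\times H_{k-1}\times[0,\infty)$. It has norm $|X|=(\|\mu\|^2+\|p\|^2+v^2)^{1/2}$ and *level* $\lambda(X)=\|p\|^2+v$. The *smoothed recursion* is the map
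$$\mathcal M_kX=\big(\mathbf AF_k-\langle F_k'\rangle p,\ \ F_k,\ \ \varsigma_{k+1}^2+\langle V_k\rangle\big),\tag{4.2}$$
with all functions evaluated at $(\mu,v)$. It satisfies $|\mathcal M_kX|\le C(1+|X|)$, and it is Lipschitz on each set
$$\mathcal K=\{X:\ v\ge v_*,\ |X|\le R'\},\qquad v_*>0.$$

A state describes a vector $x$ that looks like $\mu+\sqrt vZ$. We measure this by
$$\mathsf d(x,X)=\sup_\phi\big|\langle\phi(x,\zeta^k)\rangle-\langle\mathbb E_Z\phi(\mu+\sqrt vZ,\zeta^k)\rangle\big|,$$
where $\phi$ ranges over the $1$-Lipschitz functions bounded by $1$, together with $\phi=x^2$.

**Fact 1.** *Let $X\in\mathcal K$ and $\|x\|\le C$.*

*(a) $\mathsf d$ is Lipschitz in $x$. To within any given accuracy, it is a maximum over a finite set of $\phi$ that does not depend on $n$.*

*(b) $|\langle f_k'(x)\rangle-\langle F_k'(\mu,v)\rangle|\le C\sqrt{\mathsf d(x,X)}$.*

*Proof.* Part (a) follows from the Arzelà–Ascoli theorem and Markov's inequality. For (b), enclose $\eta'$ between two bounded $C/u$-Lipschitz functions that agree outside the $u$-neighbourhoods of its break points. Since $v\ge v_*$, the error is at most $C(\mathsf d/u+u)$. Take $u=\sqrt{\mathsf d}$. ∎

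*Rounding.* There is a set $\mathcal D_n\subset\mathcal D$ of size $e^{O(n^{5/6})}$ that approximates every $\eta\in\mathcal D$ to within $n^{-1/6}$ on $[-n^{2/3},n^{2/3}]$. We call its elements *rounded denoisers*. A vector of bounded norm has entries $O(\sqrt n)$, so rounding changes $f_k,F_k,F_k',V_k$ on it by $o(1)$. A w.o.p. statement survives a union bound over all sequences of rounded denoisers of bounded length. This is how we handle adaptive denoisers.

### C. The Tracking and Stability Lemmas

**Lemma 1 (Tracking).** *Fix $\mathcal K$ and $\theta>0$. In the setting of either theorem there are random states $X^k=(\mu^k,p^k,v_k)$, $k\ge k_0$, with the following property. Except with probability $KTe^{-\kappa n}$, for every $k\le T$ such that $X^{k_0},\dots,X^k\in\mathcal K$,*
$$|X^{k+1}-\mathcal M_kX^k|\le\theta,\qquad\text{and}\qquad\mathsf d(x^k,X^k)\le\theta\ \text{ if }k\ge1.$$

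*(a) For dithered AMP, $T$ is arbitrary, $k_0=0$, $X^0=(0,0,\varsigma^2)$, and $v_k\ge\varsigma^2$.*

*(b) For plain AMP, $T\le\kappa n$, $k_0=1$ and $X^1=(0,0,\|\beta_0\|^2)$. Moreover, $v_{k+1}$ is at most the squared distance from $m^k$ to the span of $m^0,\dots,m^{k-1}$.*

**Lemma 2 (Stability).** *Fix $\mathcal K$ and $\epsilon>0$. There is $\theta>0$ such that the following holds w.o.p. Let $X^{k_0},X^{k_0+1},\dots$ be any finite sequence in $\mathcal K$, of any length, that starts from a state $(0,0,v)$ and satisfies $|X^{k+1}-\mathcal M_kX^k|\le\theta$ for some choice of denoisers. Then for all $k$,*
$$W_2\big(\mathrm{emp}(\mu^k,\zeta^k),\ \mathcal G_k(\|p^k\|^2)\big)\le\epsilon.$$

### D. Remarks on the Lemmas

Lemma 1 splits $x^k$ into a predictable part $\mu^k$ and a fluctuation of variance $v_k$. The fluctuation is Gaussian whatever $\mu^k$ is, and it smooths the denoiser seen by the predictable part. Both dither and expansion keep $v_k$ away from zero. This lower bound forces the smoothed recursion to satisfy its own AT condition (Lemma 6), which leads to Lemma 2.

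*Comparison with earlier work:* The recursion (4.2) is the regression analogue of approximate survey propagation [15] with Parisi parameter zero. Survey propagation at this parameter was compared with time-averaged belief propagation, non-rigorously, in [16]. Lemma 3 below is a form of Bolthausen's conditioning technique [4], close to the representations in [6], [8], [17]. Lemma 5 obtains Gaussian behaviour for a fixed matrix from outside randomness, in the spirit of [18], using the covariance method of [19]. Linearized stability of AMP at a fixed point was studied in [11].

### E. Proof of the Theorems

We choose $v_*$ and $R'$ below, and then apply both lemmas with high accuracy. Write $\lambda_k=\lambda(X^k)$. Weak convergence together with convergence of second moments implies convergence in $W_2$. So whenever $X^{k_0},\dots,X^k\in\mathcal K$, the lemmas give
$$\mathrm{emp}(x^k,\zeta^k)\approx\mathcal G_k(\lambda_k)\ \text{ in }W_2\quad(k\ge1),$$
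$$\lambda_{k+1}\approx\varsigma_{k+1}^2+\omega_k\mathbb Ef_k(\sqrt{\lambda_k}Z,\zeta_k)^2,\qquad v_{k+1}\approx\varsigma_{k+1}^2+\omega_k\mathbb EV_k(\sqrt{\lambda_k-v_k}Z,v_k).\tag{4.3}$$
Taking $k=2t$ and $k=2t+1$ gives
$$\mathsf F(\lambda_{2t};\eta_{t-1})\approx\lambda_{2t+1}+\sigma^2\approx\hat\tau_t^2\approx\lambda_{2t+2}.$$
For $t=0$ the left side is read as $\tau_0^2$, and the first relation is the concentration of $\|\beta_0\|^2$. Since $s^t=\beta_0-x^{2t+2}$, we obtain $\mathrm{Dev}_t<\epsilon$ provided the states up to time $2t+2$ lie in $\mathcal K$. We check this by induction on $t$.

*Upper bound.* If $1\le t\le T_R$, then $\lambda_{2t}\approx\hat\tau_{t-1}^2\le R$ and $\|\mu^{2t}\|^2\approx\omega_0\|p^{2t}\|^2$. So $|X^{2t}|$ is bounded in terms of $R$ alone. By the linear growth of $\mathcal M_k$, so are $|X^{2t+1}|$ and $|X^{2t+2}|$, and the same is true for $t=0$. This fixes $R'$. Taking $v_*=\varsigma^2$ proves Theorem 1.

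*Lower bound for plain AMP.* By (4.3), $v_{2t+2}\approx v_{2t+1}$ and $v_{2t+3}\approx\mathsf V(v_{2t+2})$, where
$$\mathsf V(v)=\delta^{-1}\mathbb EV_{2t+2}(\sqrt{\lambda-v}Z,v),\qquad\lambda=\lambda_{2t+2}\ge\sigma^2/2.$$
The function $\mathsf V$ is nondecreasing, by the law of total variance. Also $V_k\ge v(F_k')^2$ by Gaussian integration by parts and Cauchy–Schwarz. Hence
$$\mathsf V(v)\ge v\,\delta^{-1}\mathbb E[\eta_t'(S)\eta_t'(\tilde S)],$$
where $S$ and $\tilde S$ both have the law of $\beta+\sqrt\lambda Z$ and $\mathbb E(S-\tilde S)^2=2v$. This law has bounded density, so the coefficient of $v$ tends to $\Lambda(\lambda;\eta_t)$ as $v\to0$, uniformly over $\mathcal D$.

Thus there is $v^\circ>0$, independent of $v_*$, such that for $t<T_{R,d}$ and sufficiently high accuracy,
$$v_{2t+3}\ge2^{-1/d}\Lambda_t\min(v_{2t+1},v^\circ).$$
Each factor $2^{-1/d}\Lambda_t$ is at least $1/(2R)$, and any $d$ consecutive factors have product at least one. Therefore $v_{2t+1}\ge(2R)^{-d}\min(v_1,v^\circ)$ for $t\le T_{R,d}$. The choice $v_*=\frac12(2R)^{-d}\min(v^\circ,\mathbb E\beta^2/2\delta)$ closes the induction. The statement about the span follows from $v_{2t+2}\ge v_*$ and Lemma 1(b). ∎

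*Proof of Corollary 1.* Take $R>1+\sup_t\tau_t^2$. In case (ii), each $\Lambda(\tau_t^2;\eta_t)$ is positive. So we can choose $R$ and $d$ such that these numbers exceed $2/R$ and any $d$ consecutive ones have product above $4$.

Apply the relevant theorem with accuracy $\epsilon'$, and put $e_t=\hat\tau_t^2-\tau_t^2$. On compact subsets of $(0,\infty)$, both $\mathsf F''$ and $\Lambda'$ are bounded uniformly over $\mathcal D$. Before the stopping time, and while $e_t$ is small,
$$|e_{t+1}-\mathsf F'(\tau_t^2;\eta_t)e_t|\le\epsilon'+Ce_t^2.$$
By (3.1) and induction, $|e_t|\le C\epsilon'$ for small $\epsilon'$, and the stopping time is not reached. Finally, the functions $\phi(\eta_t(\cdot),\cdot)$ are uniformly pseudo-Lipschitz, so closeness in $W_2$ gives the claim. ∎

## V. Proof of Lemma 1

### A. Mathematical Preliminaries

An *exploration* is a sequence of queries $u_1,\dots,u_M$, each lying in a prescribed side of $H$. Each query is a function of $\beta_0$, $w$ and the earlier answers $\mathbf Au_i$. Let $q_1,\dots,q_M$ be their Gram–Schmidt orthonormalization, using an arbitrary new direction when a query is redundant. Let $P$ be the projection onto their span, and $\Pi_j$ the projection onto the span of $q_1,\dots,q_{j-1}$.

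Suppose $A$ is Gaussian. Given the first $j-1$ answers, the compression of $A$ to the unexplored directions still has its original Gaussian law. Hence
$$\mathbf Aq_j=\Pi_j\mathbf Aq_j+(I-\Pi_j)g_j.\tag{5.1}$$
The first term is determined by the past. The vector $g_j$, completed with auxiliary randomness, is standard Gaussian on the side opposite to $q_j$ and is independent of the past.

Define $Ju=\sum_jg_j\langle q_j,u\rangle$. Call a locally Lipschitz function $\phi$ *tame* if $|\phi(x)|+|\nabla\phi(x)|\le C(1+|x|^2)$.

**Lemma 3.** *Let $A$ be Gaussian, $\phi$ tame and $\Delta>0$. The following hold except with probability $K_Me^{-\kappa_0n}$, where $\kappa_0>0$ does not depend on $M$.*

*(i) $\|J\|\le C$ and $\|(\mathbf A-J-J^*)P\|\le\Delta$.*

*(ii) For all $u_1,u_2,u_3\in PH_{k-1}$ of norm at most $C$,*
$$|\langle\phi(Ju_1,Ju_2,Ju_3,\zeta^k)\rangle-\omega_k\mathbb E\phi(G_1,G_2,G_3,\zeta_k)|\le\Delta,$$
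*where $G$ is centered Gaussian with covariances $\langle u_i,u_j\rangle$, independent of $\zeta_k$.*

*Proof.* By (5.1), $\langle q_i,\mathbf Aq_j\rangle=\langle g_i,q_j\rangle$ for $i<j$. Therefore
$$(J+J^*-\mathbf A)q_j=\sum_{i\ne j}\langle g_{\max(i,j)},q_{\min(i,j)}\rangle q_i.$$
Up to symmetry, the nonzero coefficients are independent $\mathcal N(0,1/n)$ variables. This and the usual bound for the norm of a Gaussian matrix give (i).

For pseudo-Lipschitz $\phi$ and fixed coefficients $\langle q_j,u_i\rangle$, (ii) is Bernstein's inequality. Both sides are Lipschitz in the coefficients, so a net of size $K_M$ suffices. A tame function differs from a Lipschitz one by at most $C(|x|-M_0)_+^2$, which is pseudo-Lipschitz and has small mean for large $M_0$. ∎

We use three consequences. Let $p,\tilde p\in PH_{k-1}$ be bounded. Part (ii) and Gaussian integration by parts give
$$J^*\psi(Jp,J\tilde p)=\langle\partial_1\psi\rangle p+\langle\partial_2\psi\rangle\tilde p+O(\Delta),\tag{5.2}$$
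$$J^*\psi(Jp)J=\langle\psi\rangle P+\langle\psi''\rangle\,p\otimes p+O(\Delta)\quad\text{on }H_{k-1}.\tag{5.3}$$
Here $\psi$ is a sum of products of derivatives of the $F_k$ and $V_k$. One undifferentiated factor $F_k$ is allowed in (5.2). Applying (ii) to $(|x|-M_0)_+^2$ gives, with $M_0=M_0(\Delta)\ge1$,
$$\|\Theta J\|\le M_0\|\Theta\|+\Delta\|\Theta\|_\infty\quad\text{for every vector }\Theta.\tag{5.4}$$

Next, for diagonal matrices $D_j$ on $H_j$, define
$$B_{i-1,i}=0,\qquad B_{i,i}=I,\qquad B_{k+1,i}=\mathbf AD_kB_{k,i}-\langle D_k\rangle D_{k-1}B_{k-1,i}.\tag{5.5}$$
Define $\tilde B_{k,i}$ in the same way from $\tilde D_j$. The next lemma holds for sub-Gaussian $A$ and is proved in Appendix A.

**Lemma 4.** *Fix $\ell$ and $C$. There is $\theta_n\to0$ such that w.o.p., simultaneously for all diagonal $D,D_j,\tilde D_j$ with entries in $[-C,C]$ and all $i\le k\le i+\ell$,*
$$\Big|\frac1n\mathrm{tr}(DB_{k,i}\tilde B_{k,i}^*)-\langle D\rangle\prod_{j=i}^{k-1}\langle D_j\tilde D_j\rangle\Big|\le\theta_n,$$
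*and $|\frac1n\mathrm{tr}(DB_{k,i})|\le\theta_n$ when $k-i$ is positive and even.*

**Fact 2** (see [19]). *Let $\xi$ and $\tilde\xi$ be standard Gaussian vectors whose corresponding entries have correlation $\alpha$, where $\alpha$ is uniform on $[0,1]$. For Lipschitz $g,\tilde g$,*
$$\mathrm{Cov}(g(\xi),\tilde g(\xi))=\mathbb E[\nabla g(\xi)\cdot\nabla\tilde g(\tilde\xi)].$$

### B. Plain AMP

We explore with the queries $m^0,\bar m^1,m^1,\bar m^2,m^2,\dots$, skipping redundant ones. The auxiliary vectors $\bar m^k$ are defined below.

Let $\Pi^k$ project onto the span of the queries preceding $m^{k-1}$. Put $p^k=\Pi^km^{k-1}$ and write $m^{k-1}=p^k+\sqrt{v_k}\,q^k$ with $\|q^k\|=1$. Define
$$\mu^k=\mathbf Ap^k+\Pi^k\mathbf A(m^{k-1}-p^k)-\langle f_{k-1}'(x^{k-1})\rangle m^{k-2},$$
and let $\bar m^k=F_k(\mu^k,v_k)$, computed with the rounded denoiser. By (5.1),
$$x^k=\mu^k+\sqrt{v_k}(I-\Pi^k)g^k,$$
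where $g^k$ is independent of the past and $X^k=(\mu^k,p^k,v_k)$ is determined by the past. The claims about $X^1$ and $v_{k+1}$ in part (b) are immediate.

Condition on the past, and suppose $X^k\in\mathcal K$. For a fixed rounded denoiser, put $\hat x=\mu^k+\sqrt{v_k}g^k$ and $u=f_k(\hat x)-F_k(\mu^k,v_k)$. The entries of $u$ are independent, centered and uniformly sub-Gaussian. Let $\mathcal W$ be spanned by $F_k(\mu^k,v_k)$, the queries preceding $m^{k-1}$, and their answers. Its dimension is at most $4k$. If $k\le\kappa n$ with $\kappa$ small, Bernstein's inequality and a net in $\mathcal W$ show that w.o.p.
$$\Pi^kg^k\approx0,\quad P_{\mathcal W}u\approx0,\quad\|u\|^2\approx\langle V_k\rangle,\quad\langle g^k,u\rangle\approx\sqrt{v_k}\langle F_k'\rangle,\quad\mathsf d(\hat x,X^k)\approx0.$$
By a union bound this holds for the rounded denoiser actually used.

It follows that $x^k\approx\hat x$, so $\mathsf d(x^k,X^k)\approx0$ and $m^k\approx\bar m^k+u$. The queries in $H_k$ that precede $m^k$ lie in $\mathcal W$ and include $\bar m^k$. Hence $p^{k+1}\approx F_k$ and $v_{k+1}\approx\langle V_k\rangle$.

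To find $\mu^{k+1}$ we compute $\Pi^{k+1}\mathbf Au$. For a unit vector $q$ in the range of $\Pi^k$ we have $\mathbf Aq\in\mathcal W$, so $\langle q,\mathbf Au\rangle\approx0$ uniformly in $q$. The only other direction on this side is $q^k$, and (5.1) gives $\langle\mathbf Aq^k,u\rangle\approx\langle g^k,u\rangle$. Therefore
$$\Pi^{k+1}\mathbf Au\approx\langle F_k'\rangle\sqrt{v_k}\,q^k=\langle F_k'\rangle(m^{k-1}-p^k).$$
By Fact 1(b), $\langle f_k'(x^k)\rangle\approx\langle F_k'\rangle$. The terms in $m^{k-1}$ cancel, leaving $\mu^{k+1}\approx\mathbf AF_k-\langle F_k'\rangle p^k$. A union bound over $k$ proves part (b).

### C. Dithered AMP

Fix $A,\beta_0,w$ satisfying $\mathcal E_0$ and Lemma 4, so that only the dither is random. In Steps 1–3 we fix an odd time $i$, a window of bounded length, rounded denoisers, and an arbitrary bounded state $X^i=(\mu^i,p^i,\varsigma^2)$. This state may depend on $A$. All estimates are uniform in these choices.

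We call $X^{k+1}=\mathcal M_kX^k$ the *forecast*. It has $v_k\ge\varsigma^2$, since $v_{k+1}=v_k$ for odd $k$.

**Step 1: A Gaussian limit from any initial state.** The *frozen run* $(\hat x^k,\hat m^k)$ starts from $\hat x^i=\mu^i+\varsigma\xi_i$ and $\hat m^{i-1}=p^i$. It follows (4.1), with $\langle f_k'(x^k)\rangle$ replaced by the constant $b_k=\langle F_k'(\mu^k,v_k)\rangle$.

**Lemma 5.** *For each $k$ in the window,*
$$\frac1n\sum_lW_2^2\big(\mathrm{Law}(\hat x_l^k),\ \mathcal N(\mu_l^k,v_k)\big)=o(1).\tag{5.6}$$
*The same holds if, from some time on, the dither is switched off and the $f_k$ are replaced by $L$-Lipschitz functions of $x$ with uniformly Lipschitz derivatives, with $\mathcal M_k$ changed accordingly.*

*Proof.* The claim is trivial for $k=i$. Suppose it holds up to time $k$. The frozen run is a Lipschitz function of the dither. Gaussian concentration and Fact 1(a) give $\mathsf d(\hat x^j,X^j)\approx0$ w.o.p. for $j\le k$. Writing $D_j=f_j'(\hat x^j)$, we get $\langle D_j\rangle-b_j\to0$ in probability. This follows from Fact 1(b), or directly when $f_j'$ is Lipschitz. Also $\mathbb E\hat m^j=p^{j+1}+o(1)$, so $\mathbb E\hat x^{k+1}=\mu^{k+1}+o(1)$ in norm.

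The Jacobian $\partial\hat x^{k'}/\partial\xi_j$ is $\varsigma_j$ times the solution of (5.5) with $b_k$ in place of $\langle D_k\rangle$. Let $\tilde D_j$ be computed from the correlated copy $\tilde\xi$ of Fact 2, and put
$$\Gamma_i=\varsigma^2,\qquad\Gamma_{j+1}=\varsigma_{j+1}^2+\langle D_j\tilde D_j\rangle\Gamma_j.$$
By Lemma 4, for $k'\le k+1$ and any bounded diagonal $D$, even a random one,
$$\frac1n\mathrm{tr}\big(D\,\nabla\hat x^{k'}(\xi)\nabla\hat x^{k'}(\tilde\xi)^*\big)=\langle D\rangle\Gamma_{k'}+o(1)\quad\text{in }L^1.\tag{5.7}$$
Take $k'=k$ and $D=D_k\tilde D_k$. By Fact 2, the left side has mean $\frac1n\sum_l\mathrm{Var}(\hat m_l^k)=\langle V_k\rangle+o(1)$. Hence $\mathbb E\Gamma_{k+1}=v_{k+1}+o(1)$.

Let $U=\hat x^{k+1}-\mathbb E\hat x^{k+1}$. Taking $D=I$ gives $\mathbb E\|U\|^2=\omega_{k+1}v_{k+1}+o(1)$. For complex weights $|c_l|\le1$, put $\psi(s)=\mathbb E\langle ce^{\mathrm isU}\rangle$. Fact 2 and (5.7) give
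$$\psi'(s)=-s\,\mathbb E\big[\langle ce^{\mathrm isU}\rangle\Gamma_{k+1}\big]+o(1)=-sv_{k+1}\psi(s)+o(1),$$
because $\Gamma_{k+1}$ is bounded and $\langle ce^{\mathrm isU}\rangle$ has variance $O(s^2/n)$. Solving this equation and optimizing over $c$ yields
$$\frac1n\sum_l\big|\mathbb Ee^{\mathrm isU_l}-e^{-s^2v_{k+1}/2}\big|=o(1)\quad\text{for each }s.$$
So for a uniformly random $l$, the quantile coupling makes $U_l-\sqrt{v_{k+1}}Z$ tend to zero in probability. The second moments agree in the limit, so the convergence holds in $L^2$. This is (5.6) at time $k+1$. ∎

**Step 2: The true run.** Run (4.1) from the same initial data and dither, with any denoisers that round to the given ones. If the two runs are close up to time $k$, then $\mathsf d(x^k,X^k)\approx0$. Fact 1(b) gives $\langle f_k'(x^k)\rangle\approx b_k$, so they are close at time $k+1$. Thus w.o.p. $\mathsf d(x^k,X^k)\approx0$ throughout the window.

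**Step 3: Forecasts forget their starting time.** Let $\tilde X^k$ be the forecast started two half-steps later, from $\tilde X^{i+2}=(x^{i+2}-\varsigma\xi_{i+2},m^{i+1},\varsigma^2)$. Define
$$u_{i+2}=v_{i+2}-\varsigma^2,\qquad u_{k+1}=\big\langle\mathrm{Var}_Z\,F_k(\mu^k+\sqrt{u_k}Z,v_k-u_k)\big\rangle.$$
The law of total variance gives
$$v_{k+1}-u_{k+1}=\varsigma_{k+1}^2+\big\langle\mathbb E_ZV_k(\mu^k+\sqrt{u_k}Z,v_k-u_k)\big\rangle,\tag{5.8}$$
and in particular $v_k-u_k\ge\varsigma^2$.

From time $i+2$ on, switch off the dither and replace $f_k$ by $F_k(\cdot,v_k-u_k)$. The forecast for this modified recursion is $(\mu^k,p^k,u_k)$, and Lemma 5 applies to its frozen run $(\check x^k,\check m^k)$. By Gaussian concentration, w.o.p.
$$\langle F_k'(\check x^k,v_k-u_k)\rangle\approx b_k,\qquad\varsigma_{k+1}^2+\langle V_k(\check x^k,v_k-u_k)\rangle\approx v_{k+1}-u_{k+1},$$
where the second relation uses (5.8). By induction, $\tilde X^k\approx(\check x^k,\check m^{k-1},v_k-u_k)$. Lemma 5 and concentration of norms now give, w.o.p.,
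$$|\tilde X^k-X^k|^2\approx\omega_ku_k+u_k+u_k^2.\tag{5.9}$$

Let $a_{l,j}$ be the normalized Hermite coefficients of $z\mapsto f_k(\mu_l^k+\sqrt{v_k}z)$. Then
$$u_{k+1}=\frac1n\sum_l\sum_{j\ge1}a_{l,j}^2\Big(\frac{u_k}{v_k}\Big)^j\le\frac{u_k}{v_k}\big(v_{k+1}-\varsigma_{k+1}^2\big).$$
So if $v_j\le\bar v$ for $i\le j\le k$,
$$u_k\le\bar v\,(1-\varsigma^2/\bar v)^{\lfloor(k-i-2)/2\rfloor}.\tag{5.10}$$

**Step 4: Conclusion.** Fix a large $\ell$. For $k\ge1$ let $i(k)$ be the largest odd integer not exceeding $\max(1,k-\ell)$. Define the state $X^k$ of Lemma 1 as the forecast for time $k$ started from $(x^i-\varsigma\xi_i,m^{i-1},\varsigma^2)$ at $i=i(k)$. In particular $X^1=\mathcal M_0X^0$. Apply Steps 2 and 3 at every odd $i\le T$, conditionally on the past, and to all rounded denoisers. The total failure probability is $KTe^{-\kappa n}$.

Suppose $X^0,\dots,X^k\in\mathcal K$ and the conclusion holds before time $k$. Then $\|x^j\|$ and $\|m^j\|$ are bounded in terms of $R'$ for $j<k$, and hence so is the starting state at $i(k)$. Step 2 gives $\mathsf d(x^k,X^k)\le\theta$.

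Step 2 also shows that the variances of this forecast satisfy $\omega_jv_j\le\|x^j\|^2+1$ for $j\le k$, and we have $v_{k+1}\le\varsigma^2+Cv_k$. So $\bar v$ in (5.10) can be chosen independently of $\ell$.

If $i(k+1)=i(k)$, then $X^{k+1}=\mathcal M_kX^k$. Otherwise these two states are the forecasts compared in Step 3. By (5.9) and (5.10), their distance is at most $\theta$ once $\ell$ is large. This proves part (a). ∎

## VI. Proof of Lemma 2

### A. Reference Orbits

Let $R_1=R'^2+R'$. A *word* on an integer interval $[a,b]$ consists of rounded denoisers and levels $\lambda_k\in[v_*,R_1]\cap(v_*+\mathbb Z/n)$. Define
$$\Psi_k=\varsigma_{k+1}^2+\omega_k\mathbb Ef_k(\sqrt{\lambda_k}Z,\zeta_k)^2,\qquad\Phi_k(c)=\frac{\omega_k}{\Psi_k}\mathbb E\big[f_k(\sqrt{\lambda_k}Z,\zeta_k)f_k(\sqrt{\lambda_k}Z_c,\zeta_k)\big],$$
where $Z,Z_c$ are standard Gaussians with correlation $c$. By Hermite expansion, $\Phi_k(c)=\sum_{m\ge0}\pi_{k,m}c^m$ with $\pi_{k,m}\ge0$ and $\Phi_k(1)\le1$.

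Set $c_a^a=0$ and $c_{k+1}^a=\Phi_k(c_k^a)$. The word is *admissible* if
$$\Psi_k\ge v_*/2\quad(a\le k<b),\qquad\lambda_k(1-c_k^a)\ge v_*/2\quad(a\le k\le b).$$
Since $c_k^{a'}\le c_k^a$ for $a'\ge a$, admissibility passes to subintervals.

**Lemma 6.** *There are $C$ and $\rho<1$ such that, for every admissible word and $a\le i\le k\le b$,*
$$\prod_{j=i}^{k-1}\Phi_j'(c_j^a)\le C\rho^{k-i}.$$

*Proof.* Write $c_j=c_j^a\le1-\varepsilon$, where $\varepsilon=v_*/(2R_1)$. Put $u_j=(1-c_{j+1})/(1-c_j)\le1/\varepsilon$. Since $\Phi_j(1)\le1$,
$$u_j\ge\sum_{m\ge1}\pi_{j,m}(1+c_j+\dots+c_j^{m-1})\ge\pi_{j,1}.$$
For $m\ge2$, the AM–GM inequality gives $mc^{m-1}\le\sqrt c\,(1+\dots+c^{m-1})$. With $\vartheta=\sqrt{1-\varepsilon}$, it follows that
$$\Phi_j'(c_j)\le\vartheta u_j+(1-\vartheta)\pi_{j,1}.$$

For even $j$ we have $\Phi_j(1)=1-\varsigma^2/\Psi_j$, and for odd $j$ we have $\pi_{j,0}=\sigma^2/\Psi_j$. The $\Psi_j$ are bounded and $\sigma^2+\varsigma^2>0$. So $\pi_{j,1}\le\bar\pi_j$, where $\bar\pi_j$ is a constant in $[\frac12,1)$ for one parity of $j$ and equals $1$ for the other.

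Choose $\alpha\in(0,1)$ such that $\vartheta+(1-\vartheta)x\le x^\alpha$ on $[\varepsilon/2,1]$. Taking $x=\min(1,\bar\pi_j/u_j)$ gives $\Phi_j'(c_j)\le u_j^{1-\alpha}\bar\pi_j^\alpha$. The product of the $u_j$ telescopes and is at most $1/\varepsilon$. ∎

To remove the possible instability of the scalar recursion, we pin the level. Write $\mathcal M_kX=X^+=(\mu^+,p^+,v^+)$ and define
$$\mathcal N_kX=(r\mu^+,rp^+,r^2v^+),\qquad r^2=\lambda_{k+1}/\lambda(X^+).$$
To make $\mathcal N_k$ Lipschitz on all bounded sets, we replace $v$ and $\lambda(X^+)$ by $v_*/4$ whenever they are smaller. The *reference orbit* is
$$Y^{a,a}=(0,0,\lambda_a),\qquad Y^{a,k+1}=\mathcal N_kY^{a,k}.$$
By part (a) of the next lemma, the replacement just described is inactive near this orbit.

For a vector $\Theta$, consider the following linear map on tangent vectors $\dot X=(\dot\mu,\dot p,\dot v)$, with coefficients evaluated at $Y^{a,k}=(\mu,p,v)$:
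$$\begin{aligned}\dot p^+&=(F'+\Theta)\dot\mu+\tfrac12F''\dot v,\\\dot\mu^+&=\mathbf A\dot p^+-\langle F'\rangle\dot p-\big(\langle F'',\dot\mu\rangle+\tfrac12\langle F'''\rangle\dot v\big)p,\\\dot v^+&=\langle V',\dot\mu\rangle+\langle\partial_vV\rangle\dot v.\end{aligned}\tag{6.1}$$
Let $\mathcal L_k(\Theta)$ be this map followed by the derivative of the rescaling. Thus $\mathcal L_k(0)$ is the derivative of $\mathcal N_k$. The vector $\Theta$ accounts for perturbations that are large on a few coordinates.

**Lemma 7.** *There are $C_1,\ell_0$ and $\rho_1<1$ with the following property. For every $\ell$ there is $\gamma>0$ such that, for every $h\ge\ell_0$, every $\theta>0$ and every admissible word with $b-a\le h+\ell$, the following hold w.o.p., uniformly in the word.*

*(a) For $a\le a'\le k\le b$, the state $Y^{a,k}=(\mu^k,p^k,v_k)$ satisfies*
$$|v_k-\lambda_k(1-c_k^a)|\le\theta,\quad W_2\big(\mathrm{emp}(\mu^k,\zeta^k),\mathcal G_k(\lambda_kc_k^a)\big)\le\theta,\quad|Y^{a,k}-Y^{a',k}|\le C_1\rho_1^{k-a'}+\theta.$$

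*(b) For $a+h\le i<k\le b$ and all $\Theta_j$ with $\|\Theta_j\|\le\gamma$ and $\|F_j'+\Theta_j\|_\infty\le L$,*
$$\|\mathcal L_{k-1}(\Theta_{k-1})\cdots\mathcal L_i(\Theta_i)\|\le C_1\rho_1^{k-i}.$$

### B. Deduction of Lemma 2

Choose, in this order: $\ell$ with $C_1\rho_1^\ell\le\frac18$; a small radius $\varrho$; $h\ge\ell_0$ with $C_1\rho_1^h\le\varrho/8$; and a small $\theta$. Only the parity of $a$ matters, so there are $e^{o(n)}$ words of length at most $h+\ell$. Lemma 7 therefore holds w.o.p. for all admissible ones at once.

Given a sequence as in Lemma 2, form a word by rounding its denoisers and its levels $\lambda(X^k)$. Then $|X^{k+1}-\mathcal N_kX^k|\le C\theta$.

First, admissibility propagates. Suppose the word is admissible on $[a,k]$ and $X^k$ is close to $Y^{a,k}$. By (a), $\mathcal M_kY^{a,k}$ has level close to $\Psi_k$ and variance close to $\Psi_k(1-c_{k+1}^a)$. It is also close to $X^{k+1}$, whose variance is at least $v_*$. So the word is admissible on $[a,k+1]$.

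During the first $h$ steps, Lipschitz continuity gives $|X^k-Y^{k_0,k}|\le C_h\theta\le\varrho$.

Now suppose the word is admissible on $[a,i]$, where $i=a+h$, and $|X^i-Y^{a,i}|\le\varrho$. For $i\le k\le i+\ell$, the difference $\dot X^k=X^k-Y^{a,k}$ has norm at most $C_\ell\varrho$. Let $F_k'+\Theta_k$ be the vector of secant slopes of $F_k(\cdot,v+\dot v)$ between $\mu$ and $\mu+\dot\mu$. Then $\|\Theta_k\|\le C|\dot X^k|\le\gamma$. Taylor's theorem for the remaining terms gives
$$\dot X^{k+1}=\mathcal L_k(\Theta_k)\dot X^k+O(|\dot X^k|^2+\theta).$$
By (b), $|\dot X^{i+\ell}|\le\varrho/8+C_\ell(\varrho^2+\theta)\le\varrho/2$. By (a), we may then switch to the younger reference orbit: $|X^{i+\ell}-Y^{a+\ell,i+\ell}|\le\varrho$.

By induction, every $X^k$ is within $C_\ell\varrho$ of a reference orbit, and (a) gives the conclusion. ∎

We now prove Lemma 7 for Gaussian $A$. Appendix B extends it to sub-Gaussian $A$.

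### C. Step 1: State Evolution for the Reference Orbits

Write $Y^{a',k}=(\tilde\mu^k,\tilde p^k,\tilde v_k)$, and explore with the queries $p^k$ and $\tilde p^k$. Apply Lemma 3 with very small $\Delta$. We claim that
$$\mu^k\approx Jp^k,\qquad\|p^k\|^2\approx\lambda_kc_k^a,\qquad\tilde\mu^k\approx J\tilde p^k,\qquad\|\tilde p^k\|^2\approx\langle p^k,\tilde p^k\rangle\approx\lambda_kc_k^{a'}.\tag{6.2}$$
These relations hold at the starting times. Suppose they hold at time $k$, so that $v_k\approx\lambda_k(1-c_k^a)$. Lemma 3(ii) gives
$$\lambda(\mathcal M_kY^{a,k})\approx\Psi_k,\qquad\|F_k\|^2\approx\Psi_k\Phi_k(c_k^a),\qquad\langle F_k(\mu^k,v_k),F_k(\tilde\mu^k,\tilde v_k)\rangle\approx\Psi_k\Phi_k(c_k^{a'}),$$
and likewise for the second orbit. Lemma 3(i) and (5.2) give
$$\mu^{k+1}-Jp^{k+1}\approx r_k(J^*F_k-\langle F_k'\rangle p^k)\approx0,$$
where $r_k$ is the rescaling factor. This proves (6.2).

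The first two claims of (a) follow from (6.2) and Lemma 3(ii), applied to finitely many test functions. For the third, $\|p^k-\tilde p^k\|^2$ and $\tilde v_k-v_k$ are both close to $\lambda_k(c_k^a-c_k^{a'})$. By convexity of $\Phi_j$ and Lemma 6,
$$c_k^a-c_k^{a'}\le\prod_{j=a'}^{k-1}\Phi_j'(c_j^a)\le C\rho^{k-a'}.$$

### D. Step 2: Decay of One Tangent Vector

Let $\Delta$ be a small constant, to be chosen independently of $\ell$ and $h$, and take $\gamma\le\Delta/M_0$. Explore the reference orbit first. Let $\mathcal B$ be the event that $\mathcal E_0$ holds and that the approximations of Step 1 for this orbit have accuracy $\Delta/M_0$. It holds w.o.p.

Fix a deterministic $\dot X^i$ and deterministic $\Theta_j$ with $\|\Theta_j\|\le\gamma$ and $\|\Theta_j\|_\infty\le2L$. Put $\dot X^{j+1}=\mathcal L_j(\Theta_j)\dot X^j$. Continue the exploration with $\dot p^i$ and the vectors $\dot p^+$.

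Outside an event of probability $Ke^{-\kappa_0n}$, Lemma 3(i) and (5.2)–(5.4) hold. It is essential that $\kappa_0$ does not depend on $\ell$, $h$ or $\gamma$. On $\mathcal B$, (5.4) shows that $\|\Theta_jJ\|=O(\Delta)$, and that (5.2) and (5.3) remain valid with $\mu^j$ in place of $Jp^j$.

*A triangular system.* Introduce
$$e=\dot\mu-J\dot p,\qquad\dot\lambda=2\langle p,\dot p\rangle+\dot v,\qquad T_je=r_j\big(J^*(F_j'e)-\langle F_j'',e\rangle p^j\big).$$
The norm $|\dot X|$ is comparable to $\|e\|+|\dot\lambda|+\|\dot p\|$. Up to errors $O(\Delta)|\dot X|$, (5.2) and (5.3) give
$$J^*\dot p^+=\langle F'\rangle\dot p+\langle F'''\rangle\big(\langle p,\dot p\rangle+\tfrac12\dot v\big)p+J^*(F'e),\qquad\langle F'',\dot\mu\rangle=\langle F'''\rangle\langle p,\dot p\rangle+\langle F'',e\rangle.$$
Insert these in (6.1) and replace $\mathbf A$ by $J+J^*$. To the same accuracy,
$$\begin{aligned}e^+&=J^*(F'e)-\langle F'',e\rangle p,\\\dot p^+&=F'J\dot p-F''\langle p,\dot p\rangle+\tfrac12F''\dot\lambda+O(\|e\|),\\\dot\lambda^+&=\langle Q',\dot\mu\rangle+\tfrac12\langle Q''\rangle\dot v+2\langle F,\Theta\dot\mu\rangle=\tfrac12\langle Q''\rangle\dot\lambda+O(\|e\|).\end{aligned}$$
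The rescaling multiplies $(\dot\mu^+,\dot p^+)$ by $r_j$ and adds $\dot r(\mu^+,p^+)$, where $\dot r=O(|\dot\lambda^+|)$. Since $\mu^+-Jp^+=O(\Delta)$, we obtain, up to $O(\Delta)|\dot X^j|$,
$$e^{j+1}=T_je^j,\qquad\dot\lambda^{j+1}=0,\qquad\dot p^{j+1}=T_j^*\dot p^j+O(\|e^j\|+|\dot\lambda^j|).\tag{6.3}$$

*Products of the $T_j$.* For $j,s$ of equal parity put $\chi_{j,s}=r_jr_s\langle F_j',F_s'\rangle$ and $\chi_j=\chi_{j,j}$. Then $\chi_{j,s}^2\le\chi_j\chi_s$. Up to $O(\Delta)$, (5.2) and (5.3) give
$$T_jT_j^*=\chi_jP+r_j^2\|F_j''\|^2\,p^j\otimes p^j,\qquad T_jp^{s+1}=\chi_{j,s}\,p^s.\tag{6.4}$$
The first identity uses $((F')^2)''=2(F'F'')'$. The second uses $p^{s+1}=r_sF_s$.

Gaussian integration by parts gives $\chi_j=(\lambda_{j+1}/\lambda_j)\Phi_j'(c_j^a)+O(\Delta)$. Consider times $i\le s\le s'<s+\ell_0$, and suppress errors $C_{\ell_0}\Delta$ for the moment. By Lemma 6, $\chi_I:=\prod_{j\in I}\chi_j\le C\rho^{|I|}$ for the intervals $I$ below. By (6.4),
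$$\|T_j^*u\|^2\le\chi_j\|u\|^2+C\langle p^j,u\rangle^2.\tag{6.5}$$
Since $\langle p^{j+1},T_j^*u\rangle=\chi_j\langle p^j,u\rangle$, iterating (6.5) upwards gives
$$\|T_{s'}^*\cdots T_s^*\|^2\le\chi_{[s,s']}+C\sum_{j=s}^{s'}\chi_{(j,s']}\,\chi_{[s,j)}^2\le C\rho^{s'-s}.$$

For the opposite order, the second identity in (6.4) moves the index of $p$ backwards in time:
$$T_{s'}\cdots T_{j+1}p^j=\Big(\prod_{m=1}^{s'-j}\chi_{j+m,j-m}\Big)p^{2j-s'}.$$
These indices are at least $a$ because $h\ge\ell_0$. Iterating (6.5) downwards gives
$$\|T_s^*\cdots T_{s'}^*\|^2\le\chi_{[s,s']}+C\sum_{j=s}^{s'}\chi_{[s,j)}\,\chi_{(j,s']}\,\chi_{[2j-s',j)}\le C\rho^{s'-s}.$$
This bounds the adjoint $T_{s'}\cdots T_s$ as well.

Restoring the errors and solving (6.3), we find
$$|\dot X^{s+\ell_0}|\le\big(C\ell_0\rho^{\ell_0/2}+C_{\ell_0}\sqrt\Delta\big)|\dot X^s|.$$
Choose $\ell_0$ and then $\Delta$ so that this factor is at most $\frac12$. With $\rho_2=2^{-1/\ell_0}$, we have proved
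$$P\big(\mathcal B\cap\{|\dot X^k|>C\rho_2^{k-i}|\dot X^i|\}\big)\le Ke^{-\kappa_0n}.\tag{6.6}$$

### E. Step 3: Decay of All Tangent Vectors

Let $\mathcal L$ be the product in Lemma 7(b), and choose $\dot X^i$ uniformly on the unit sphere. For a small constant $\alpha=\alpha(\kappa_0)$, its component along the top right singular vector of $\mathcal L$ exceeds $\alpha$ with probability at least $e^{-\kappa_0n/2}$. By (6.6) and Fubini's theorem,
$$P\big(\mathcal B\cap\{\|\mathcal L\|>C\alpha^{-1}\rho_2^{k-i}\}\big)\le Ke^{-\kappa_0n/2}.$$

It remains to make this uniform in the $\Theta_j$. Round their entries towards zero on a grid of mesh $\varepsilon_1=\varepsilon_1(\ell)$, fine enough that $\|\mathcal L\|$ changes by at most $\rho_2^\ell$. Each rounded vector has at most $\gamma^2n/\varepsilon_1^2$ nonzero entries. For $\gamma$ small in terms of $\ell$, there are at most $e^{\kappa_0n/4}$ such *patterns*. A union bound proves (b). ∎

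## Appendix A: Proof of Lemma 4

Fix the diagonal matrices, and let $\mathsf h(A)$ be either quantity inside the absolute values. With respect to the Frobenius norm, its first derivative is $O(n^{-1/2})$ and its second and third derivatives are $O(n^{-1})$, up to powers of $1+\|A\|$.

*Convergence in probability.* Let $A$ be Gaussian and let $u\in H_i$ be an independent standard Gaussian vector. Given $u$, explore with the queries $D_kB_{k,i}u$ and $\tilde D_k\tilde B_{k,i}u$. For a fixed bounded diagonal $D$, the law of large numbers gives $J^*DJ=\langle D\rangle P+o(1)$ and $J^*Du=o(1)$. By Lemma 3(i) and induction,
$$B_{k+1,i}u=JD_kB_{k,i}u+o(1).$$
Hence $\langle\tilde B_{k,i}u,DB_{k,i}u\rangle=\langle D\rangle\prod_j\langle D_j\tilde D_j\rangle+o(1)$, and $\langle u,DB_{k,i}u\rangle=o(1)$ for $k>i$. Given $A$, these quadratic forms concentrate around the normalized traces. So $\mathsf h\to0$ in probability, uniformly in the diagonals.

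For general $A$, replace the entries by Gaussian ones one at a time (Lindeberg's method). The mean of a smooth bounded function of $\mathsf h$ changes by $O(n^2\cdot n^{-3/2}\cdot n^{-1})=o(1)$. So the same conclusion holds.

*Uniformity.* We follow the convexity approach of [22]. Let $A^\flat$ be obtained by truncating the entries of $A$ at $n^{-1/2}\log n$ and recentering. W.o.p., $\|A-A^\flat\|_F^2=o(n)$ and
$$\|A^\flat\|\le C,\qquad\|A^\flat\|_F^2/n=\omega_0+o(1).\tag{A.1}$$
These events do not involve the diagonals. Let $\Omega$ be the set of matrices satisfying (A.1) and $|\mathsf h|\le o(1)$, with the $o(1)$ chosen so that $P(A^\flat\in\Omega)\ge\frac12$.

Talagrand's inequality [21] states that if a vector has independent coordinates in intervals of length $b$ and lies in $\Omega$ with probability at least $\frac12$, then its distance from the convex hull of $\Omega$ exceeds $s$ with probability at most $2e^{-s^2/4b^2}$. So $A^\flat$ is within Frobenius distance $n^{1/4}$ of this hull, except with probability $2e^{-n^{3/2}/(16\log^2n)}$.

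On $\{\|\cdot\|\le C\}$, the functions $\pm\mathsf h+C'\|\cdot\|_F^2/n$ are convex and $O(n^{-1/2})$-Lipschitz for a large constant $C'$. Together with (A.1), this gives $\mathsf h(A^\flat)=o(1)$, and hence $\mathsf h(A)=o(1)$. The exceptional probability allows a union bound over a $1/n$-net of the diagonals, which has $e^{O(n\log n)}$ points. ∎

## Appendix B: Lemma 7 for Sub-Gaussian Matrices

We treat tangent vectors with bounded entries by comparison with the Gaussian case, and sparse tangent vectors directly. Below, $\gamma$ and $\rho_1$ are the constants from the Gaussian case.

### A. Deleting Coordinates

Let $S$ be a set of at most $\alpha n$ coordinates of $H$, with coordinate projection $1_S$. Write
$$\mathbf A=\mathbf A^S+E+E^*+1_S\mathbf A1_S,\qquad\mathbf A^S=(I-1_S)\mathbf A(I-1_S),\qquad E=(I-1_S)\mathbf A1_S.$$
Let a vector $u$ and a matrix $B$ have bounded norms and be functions of $(\mathbf A^S,\beta_0,w)$. The Hoeffding and Hanson–Wright inequalities [20], with a net on the unit sphere of $\mathbb R^S$, give
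$$\|1_S\mathbf A1_S\|,\quad\|E^*u\|,\quad\big\|E^*BE-\mathbb E[E^*BE\mid B]\big\|\ \le\ \Delta,\tag{B.1}$$
except with probability $Ke^{-\kappa(\Delta)n}$, provided $\alpha$ is small. If $B$ maps one side to itself, the conditional mean is $\frac1n\mathrm{tr}(B)1_S+O(\alpha)$ on the opposite side. If $B$ maps one side to the other, it is zero. For small $\alpha$ we may take a union bound over $S$, and w.o.p. $\|1_S(1+|\zeta^k|)\|\le\Delta$ for all $S$.

Consider the reference orbit computed with $\mathbf A^S$. On $S$ it satisfies $\mu^{k+1}=-r_k\langle F_k'\rangle p^k$, so its entries there are $O(1+|\zeta_l|)$. By (B.1), it obeys the recursion for $\mathbf A$ up to errors $O(\Delta)$. The two orbits therefore differ by at most $C_{h+\ell}\Delta$. In particular, the reference orbit for $\mathbf A$ is uniformly integrable:

**(UI)** For every $\Delta>0$ there is $\alpha>0$ such that w.o.p. $\|1_S\mu^k\|+\|1_Sp^k\|\le\Delta$ for all $|S|\le\alpha n$.

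### B. Comparison with a Gaussian Matrix

**Lemma B.1.** *Let $\mathcal A_n$ and $\mathcal A_n'$ be sets of matrices of uniformly bounded norm. Suppose $P(A\in\mathcal A_n)\ge e^{-o(n)}$, and that a Gaussian matrix lies in $\mathcal A_n'$ with probability at least $\frac12$. To each $\bar A\in\mathcal A_n$ attach a fixed number of vectors $u_j(\bar A)$, such that*
$$\lim_{M\to\infty}\limsup_n\sup_{\bar A,j}\|(|u_j(\bar A)|-M)_+\|=0.$$
*Then there are $A_n\in\mathcal A_n$ and $G_n\in\mathcal A_n'$ with $\|(\mathbf A_n-\mathbf G_n)u_j(A_n)\|_1\to0$ for all $j$.*

*Proof.* By clipping and a diagonal argument, we may assume $\|u_j\|_\infty\le M$. Let $\varphi(x)=\sqrt{1+x^2}-1$ and
$$\mathsf e(A)=\inf_{\bar A\in\mathcal A_n}\sum_j\big\langle\varphi\big((\mathbf A-\bar{\mathbf A})u_j(\bar A)\big)\big\rangle.$$
This is $O(1/n)$-Lipschitz in each entry of $A$. Its $nN$ martingale increments are thus sub-Gaussian at scale $n^{-3/2}$, and it lies within any fixed distance of its mean w.o.p. Since it vanishes on $\mathcal A_n$, its mean tends to zero.

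We compare means by Lindeberg's method, as in [23]. Restrict the infimum to a $1/n$-net of the tuples $(u_j,\bar{\mathbf A}u_j)_j$, which has $e^{O(n\log n)}$ points. Then replace it by a soft minimum at inverse temperature $n\log^2n$. These changes cost $o(1)$. The third derivative in any entry is now $O(n^{-1}\log^4n)$, so exchanging all entries costs $O(n^{-1/2}\log^4n)$. Hence $\mathsf e$ also has vanishing mean for a Gaussian matrix, and Markov's inequality finishes the proof. ∎

Call a solution of $\dot X^{j+1}=\mathcal L_j(\Theta_j)\dot X^j$, started at $i\ge a+h$, *$M$-bounded* if $|\dot X^i|\le1$ and, for all $j$,
$$\|\Theta_j\|\le\gamma/2,\qquad\|F_j'+\Theta_j\|_\infty\le L,\qquad\|(F_j'+\Theta_j)\dot\mu^j\|_\infty\le M.$$
We claim that Lemma 7(a) holds w.o.p., and that for each $M$, w.o.p. every $M$-bounded solution satisfies
$$|\dot X^j|\le C\rho_1^{j-i},\tag{B.2}$$
with $C$ independent of $M$, $\ell$ and $h$.

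Suppose not. Along a subsequence there are then words for which one of the claims fails with probability $e^{-o(n)}$. This probability stays $e^{-o(n)}$ if we also require $\mathcal E_0$, and (UI) for $\Delta=1,\frac12,\dots,1/m_n$, where $m_n\to\infty$ slowly. In the same way we may require that, given $(\beta_0,w)$, a Gaussian matrix has probability at least $\frac12$ of satisfying these conditions and Lemma 7 with $\theta=1/m_n$.

Fix such a value of $(\beta_0,w)$ for which the conditional probability is still $e^{-o(n)}$. Apply Lemma B.1 to the vectors $p^k$ of the reference orbits and, for the second claim, to the vectors $\dot p^+$ of a solution violating (B.2).

The reference orbits of $A_n$ and $G_n$ differ by $o(1)$. Indeed, if this holds at time $k$, then it holds for $p^{k+1}$ and $v_{k+1}$. It holds for $\mu^{k+1}$ in $\|\cdot\|_1$ by Lemma B.1, and then in $\|\cdot\|$ by (UI). So $A_n$ satisfies (a), which proves the first claim.

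For the second claim, construct a solution for $G_n$ from the same $\dot X^i$. Use the same multiplier $F_j'+\Theta_j$ as for $A_n$, except on the coordinates where the two vectors $\dot\mu^j$ differ by more than $1$. There, use the multiplier $0$. By (6.1) and induction:

- there are $o(n)$ such coordinates;
- the two solutions have the same $\dot p^+,\dot p^j,\dot v^j$ up to $o(1)$;
- they have the same $\dot\mu^j$ up to $o(1)$ in $\|\cdot\|_1$.

The solution for $G_n$ has $\|\Theta_j\|\le\gamma$, so the Gaussian case applies to it. Hence $\|\dot p^+\|$, $\|\dot p^j\|$, $|\dot v^j|$ and $\|\dot\mu^j\|_1$ are at most $C\rho_1^{j-i}$ for $A_n$. By (6.1), these four quantities control $|\dot X^{j+1}|$. This gives (B.2), a contradiction.

### C. Sparse Tangent Vectors

We claim that there are $\gamma_0=\gamma_0(\ell)>0$ and $\alpha>0$ such that the following holds w.o.p. If $u\in H_{j-1}$ is supported on a set $S$ with $|S|\le\alpha n$, and all $\|\Theta_k\|\le\gamma_0$, then the solution started from $\dot X^j=(\mathbf Au,u,0)$ satisfies, for at most $\ell$ steps,
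$$|\dot X^k|\le C\rho^{(k-j)/2}\|u\|.\tag{B.3}$$

Take $\Delta$ small in terms of $\ell$, and $\gamma_0\le\Delta$. Replace the coefficients in (6.1) by those of the reference orbit for $\mathbf A^S$, absorbing the change of $F'$ into $\Theta$. Round $\Theta$ to a pattern of mesh $\Delta$. For small $\alpha$, each $\mathcal L_k$ changes by $O(\Delta)$.

For a fixed $S$ and pattern, $D_k=r_k(F_k'+\Theta_k)$ is independent of $E$. If $\gamma_0$ and $\alpha$ are small, (B.1) holds for all $S$ and all patterns at once. Form $B_{k,j}$ from $\mathbf A^S$ and these $D_k$. Since $\mathbf A-\mathbf A^S$ has rank at most $2\alpha n$, Lemma 4 applies with an extra error $O(\alpha)$.

By induction, up to errors $C_\ell\Delta\|u\|$,
$$\dot\mu^k=B_{k,j}Eu,\qquad\dot p^{k+1}=D_k\dot\mu^k,\qquad\dot v^k=0.$$
To see this, note first that all inner products with $\dot\mu^k$, in (6.1) and in the rescaling, are negligible by (B.1). Next,
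$$\mathbf AD_kB_{k,j}Eu=\mathbf A^SD_kB_{k,j}Eu+E^*D_kB_{k,j}Eu.$$
For $k=j$ the last term is close to $\langle D_j\rangle u$, and it cancels $-r_j\langle F_j'\rangle\dot p^j$. For $k>j$ it is negligible by (B.1) and Lemma 4. What remains is the recursion (5.5).

Finally, (B.1) and Lemma 4 give $\|B_{k,j}Eu\|^2\approx\omega_k\prod_{s=j}^{k-1}\langle D_s^2\rangle\|u\|^2$. By part (a), $\langle D_s^2\rangle\approx(\lambda_{s+1}/\lambda_s)\Phi_s'(c_s^a)$. Lemma 6 now gives (B.3).

### D. Combining the Two Estimates

Let $|\dot X^i|=1$ and $\|\Theta_j\|\le\min(\gamma_0,\gamma/4)$. Define a modified solution $\dot X^j$ by setting the multiplier $F_j'+\Theta_j$ to zero on $S_j=\{l:|\dot\mu_l^j|>M\}$. Since $|S_j|\le C_\ell n/M^2$, for large $M$ we have $|S_j|\le\alpha n$, and the modified solution is $LM$-bounded. So it obeys (B.2).

The part discarded at step $j$ is
$$r_j(\mathbf Au_j,u_j,0)+O\big(\|1_{S_j}p^{j+1}\|\,\|u_j\|\big),\qquad u_j=1_{S_j}(F_j'+\Theta_j)\dot\mu^j.$$
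The second term is negligible for large $M$ by (UI). The first has $\|u_j\|\le C\rho_1^{j-i}$ and evolves according to (B.3). Summing over $j$,
$$\|\mathcal L_{k-1}(\Theta_{k-1})\cdots\mathcal L_i(\Theta_i)\|\le C(k-i+1)\max(\rho_1,\sqrt\rho)^{k-i}.$$
This is Lemma 7(b), with new constants. ∎

## References

[1] C. Rush and R. Venkataramanan, "Finite sample analysis of approximate message passing algorithms," *IEEE Trans. Inf. Theory*, 2018.

[2] D. Donoho, A. Maleki, and A. Montanari, "Message-passing algorithms for compressed sensing," *Proc. Natl. Acad. Sci.*, 2009.

[3] M. Bayati and A. Montanari, "The dynamics of message passing on dense graphs, with applications to compressed sensing," *IEEE Trans. Inf. Theory*, 2011.

[4] E. Bolthausen, "An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model," *Commun. Math. Phys.*, 2014.

[5] M. Bayati, M. Lelarge, and A. Montanari, "Universality in polytope phase transitions and message passing algorithms," *Ann. Appl. Probab.*, 2015.

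[6] G. Reeves, "Dimension-free bounds for generalized first-order methods via Gaussian coupling," arXiv:2508.10782.

[7] M. Celentano, C. Cheng, A. Pananjady, and K. A. Verchand, "State evolution beyond first-order methods I: Rigorous predictions and finite-sample guarantees," arXiv:2507.19611.

[8] G. Li and Y. Wei, "A non-asymptotic framework for approximate message passing in spiked models," arXiv:2208.03313.

[9] G. Li and Y. Wei, "A non-asymptotic distributional theory of approximate message passing for sparse and robust regression," arXiv:2401.03923.

[10] Y. Chen, Y. Shen, and X. Xu, "Approximate message passing with random initialization for phase retrieval," arXiv:2608.01654.

[11] M. Celentano, Z. Fan, and S. Mei, "Local convexity of the TAP free energy and AMP convergence for $\mathbb Z_2$-synchronization," *Ann. Statist.*, 2023.

[12] Z. Bao, Q. Han, and X. Xu, "A leave-one-out approach to approximate message passing," *Ann. Appl. Probab.*, 2025.

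[13] Q. Han, "Entrywise dynamics and universality of general first order methods," arXiv:2406.19061.

[14] C. Jones and L. Pesenti, "Fourier analysis of iterative algorithms," arXiv:2404.07881.

[15] F. Antenucci, F. Krzakala, P. Urbani, and L. Zdeborová, "Approximate survey propagation for statistical inference," arXiv:1807.01296.

[16] J. P. L. Hatchett and Y. Kabashima, "Survey propagation for the cascading Sourlas code," arXiv:cond-mat/0604267.

[17] Y. M. Lu, "Householder Dice: A matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles," *IEEE Trans. Inf. Theory*, 2021.

[18] R. Dudeja, Y. M. Lu, and S. Sen, "Universality of approximate message passing with semirandom matrices," *Ann. Probab.*, 2023.

[19] S. Chatterjee, "Fluctuations of eigenvalues and second order Poincaré inequalities," *Probab. Theory Related Fields*, 2009.

[20] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.

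[21] M. Talagrand, "Concentration of measure and isoperimetric inequalities in product spaces," *Publ. Math. IHÉS*, 1995.

[22] M. Meckes and S. Szarek, "Concentration for noncommutative polynomials in random matrices," *Proc. Amer. Math. Soc.*, 2012.

[23] S. B. Korada and A. Montanari, "Applications of the Lindeberg principle in communications and statistical learning," *IEEE Trans. Inf. Theory*, 2011.
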